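\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\dem}{dem}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\let\leq\leqslant
\let\geq\geqslant

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\title[Flow-Cut Gaps in String Graphs and Induced-Minor-Free Graphs]{An Okamura--Seymour Theorem for String Graphs, and Flow-Cut Gaps in Graphs Excluding a Theta as an Induced Minor}
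\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The separator theorem for string graphs rests on an approximate max-flow min-cut theorem for vertex capacities and uniform demands.
We study arbitrary demands, for which one random cut must serve all distance scales at once.

A theta consists of two vertices joined by any number of internally disjoint paths.
We prove that graphs excluding a fixed theta as an induced minor have constant vertex flow-cut gap, and that their vertex-weighted metrics embed into $L_1$ with constant distortion.
This covers outerstring graphs, graphs with no long induced cycle, and $K_{2,t}$-induced-minor-free graphs.
We deduce that the gap is constant in every string graph whose terminals touch a bounded number of faces.
This extends the vertex-capacitated Okamura--Seymour theorem of Lee, Mendel, and Moharrami from planar graphs to arbitrary arrangements of curves.
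The case of string graphs with unrestricted terminals remains open.
\end{abstract}

\maketitle

\section{Introduction}

In 1981, Okamura and Seymour~\cite{OS} proved an exact multicommodity max-flow min-cut theorem for edge-capacitated planar graphs with all terminals on one face.
In general graphs, flows and cuts can differ by a logarithmic factor~\cite{LR,LLR}.
Gupta, Newman, Rabinovich, and Sinclair~\cite{GNRS} conjectured that this factor is bounded in every proper minor-closed class.
The planar and bounded-treewidth cases were settled in 2026~\cite{OAIplanar,OAItw}.

For classes containing large cliques, such as \emph{string graphs} (intersection graphs of curves in the plane), edge capacities can simulate any network.
The meaningful question there concerns vertex capacities.
Let $G=(V,E)$ be a finite connected graph with capacities $c\colon V\to\RR_{\geq0}$ and with demands $\dem(x,y)\geq0$, not all zero, on pairs of distinct vertices.
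A \emph{terminal} is a vertex involved in a positive demand.
Let $\lambda$ be the largest number such that $\lambda\dem(x,y)$ units of flow can be sent between all pairs $x,y$ simultaneously, with the paths containing any vertex $v$ carrying at most $c(v)$ in total.
A set $S\subseteq V$ \emph{separates} $x$ and $y$ if it meets every $x$--$y$ path, possibly at an end.
Write $\dem(S)$ for the total demand that $S$ separates, and let
\[\Phi:=\min_{S\colon\dem(S)>0}\frac{c(S)}{\dem(S)}.\]
Then $\lambda\leq\Phi$.
The \emph{vertex flow-cut gap} of $G$ is the least $\alpha$ such that $\Phi\leq\alpha\lambda$ for all capacities and demands.

Matoušek~\cite{Mat} and Lee~\cite{Lee} used such flows, with uniform demands, to approach the separator conjecture of Fox and Pach~\cite{FP}.
Davies, Rzążewski, Spalding-Jamieson, and Walczak~\cite{DRSW} recently completed this approach.
Their embeddings of bounded average distortion give a constant gap for uniform demands in every class excluding an induced minor.
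(An \emph{induced minor} is obtained by deleting vertices and contracting edges.)
It is natural to expect the same for all demands.

\begin{conjecture}\label{conj}
For every graph $H$, the graphs excluding $H$ as an induced minor have bounded vertex flow-cut gap.
\end{conjecture}

This contains the conjecture of~\cite{GNRS}, as one sees by subdividing every edge and giving the original vertices very large capacities.
We prove it when $H$ is a theta.
For $t,\ell\geq2$, let $\Theta_{t,\ell}$ consist of two vertices joined by $t$ internally disjoint paths with $\ell$ edges each.

\begin{theorem}\label{thm:main}
Every graph excluding $\Theta_{t,\ell}$ as an induced minor has vertex flow-cut gap $\Oh(\ell^8t^3\log(\ell t))$.
\end{theorem}

Every path, every cycle, and every subdivision of $K_{2,t}$ is an induced minor of some theta.
So Theorem~\ref{thm:main} gives a constant gap for chordal graphs, cocomparability graphs, AT-free graphs, $P_k$-free graphs, graphs with no long induced cycle, and $K_{2,t}$-induced-minor-free graphs.
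It also applies to outerstring graphs, including circle graphs, which exclude $\Theta_{3,4}$.

Our second result puts no restriction on the string graph itself.
Fix a representation by polygonal curves.
A \emph{face} is a component of the complement of their union, and a curve \emph{touches} a face if it meets its boundary.

\begin{theorem}\label{thm:faces}
Let $G$ be a string graph with arbitrary vertex capacities and demands.
If $G$ has a representation in which every terminal touches one of $\gamma$ given faces, then
\[\Phi\leq\Oh\bigl(\gamma^3\log(2\gamma)\bigr)\cdot\lambda.\]
\end{theorem}

For planar graphs, the case $\gamma=1$ is due to Lee, Mendel, and Moharrami~\cite{LMM}, and Krauthgamer, Lee, and Rika~\cite{KLR} obtained a bound of $\Oh(\gamma)$.
Both papers use random embeddings into trees.

\subsection*{Interval Maps and Metric Embeddings}

For weights $w\colon V\to\RR_{\geq0}$, let $D_w(x,y)$ be the minimum total weight of an $x$--$y$ path, counting both ends.
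In particular, $D_w(x,x)=w(x)$.
On distinct vertices, $D_w$ is the endpoint-heavy metric of~\cite{DRSW}, which we denote by $d_w$ (so $d_w(x,x)=0$).
The ball $B_w(x,r):=\{v:D_w(x,v)\leq r\}$ is connected or empty, and all its vertices have weight at most $r$.
The distance to the empty set is infinite.
We write $\osc_Xf:=\max_Xf-\min_Xf$.

Vertex cuts are usually obtained by thresholding a random non-expansive map to the line~\cite{FHL}.
Such maps cannot preserve all distances up to a constant factor in expectation, even for trees~\cite{MR}.
We ask for less: the images of $x$ and $y$ may coincide, provided that every path between them has a long image.

An \emph{interval map} of $G$ assigns to each vertex $v$ a closed interval $J_v$ of positive length, so that adjacent vertices get intersecting intervals.
For distinct $x,y\in V$, define
\[\spn_J(x,y):=\min\Bigl\{\Bigl|\bigcup_{v\in P}J_v\Bigr|: P\text{ is an $x$--$y$ path in }G\Bigr\}.\]
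Throughout the paper, we set
\[L:=2\ell+3,\qquad C:=7Lt,\qquad\kappa:=48C^3L^4.\]

\begin{theorem}\label{thm:interval}
Let $G$ be a connected graph excluding $\Theta_{t,\ell}$ as an induced minor, and let $w\colon V\to\RR_{>0}$.
There is a bounded random function $F\colon V\to\RR$ with the following properties.
\begin{enumerate}
\item In every outcome, $|F(v)-F(v')|\leq2L\max\{w(v),w(v')\}$ for all $vv'\in E$.
\item The interval map $J_v:=[F(v)-2Lw(v),\,F(v)+2Lw(v)]$ satisfies
\[\EE\spn_J(x,y)\geq\frac{d_w(x,y)}{\Oh(\kappa\log\kappa)}\qquad\text{for all distinct }x,y\in V.\]
\end{enumerate}
\end{theorem}

We show that, in any graph, an interval map can be rounded to a random vertex cut at constant loss.
This yields Theorem~\ref{thm:main} and the following embedding theorem.

\begin{theorem}\label{thm:l1}
If a connected graph $G$ excludes $\Theta_{t,\ell}$ as an induced minor, then for all positive vertex weights $w$, the metric $d_w$ embeds into $L_1$ with distortion $\Oh(\ell^8t^3\log(\ell t))$.
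\end{theorem}

\subsection*{Other Related Works}

Padded decompositions of string graphs~\cite{DRSW} and the bounded Assouad--Nagata dimension of fat-minor-free graphs~\cite{Wal} treat one scale at a time.
Combining the scales by Rao's method~\cite{Rao} loses a factor that grows with the size of the graph.
Unweighted string graphs are quasi-isometric to planar graphs~\cite{Dav,CCTZ}.
However, flow duality produces arbitrary vertex weights, and weighted string graphs do not embed into planar graphs with bounded distortion~\cite[Appendix~A]{DRSW}.

Several of our ingredients have precedents.
Theorem~\ref{thm:interval} is a randomized graph analogue of a Lipschitz light map to the line.
Cheeger and Kleiner~\cite{CK} proved that spaces with such maps embed into $L_1$, and our rounding is a version of their theorem for vertex cuts.
Freeman and Gartland~\cite{FG} constructed such maps on quasiconformal trees.
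Finding a theta under a long, thin layer of a distance function is an idea from~\cite{KPR,FuP,BBE}.
That argument breaks down in the presence of heavy vertices, and our main new tool, the \emph{delayed distance}, is designed to restore it.
The retraction in Section~\ref{sec:faces} follows Calinescu, Karloff, and Rabani~\cite{CKR} and Lee and Naor~\cite{LN}.

\section{From Interval Maps to Sparse Vertex Cuts}

By linear programming duality and continuity,
\begin{equation}\label{eq:dual}
\lambda=\inf_{w\colon V\to\RR_{>0}}\ \frac{\sum_vc(v)w(v)}{\sum_{\{x,y\}}\dem(x,y)\,d_w(x,y)}.
\end{equation}
We therefore need to turn weights into random cuts.
A \emph{separation} of $G$ is a partition $(A,S,B)$ of $V$, with empty parts allowed, such that no edge joins $A$ to $B$.
It \emph{splits} $x$ and $y$ unless both lie in $A$ or both lie in $B$.
If it splits them, then $S$ separates them.
We prove the following in Section~\ref{sec:rounding}.

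\begin{proposition}\label{prop:round}
Let $J$ be an interval map of a connected graph $G$ whose intervals all lie in a common interval of length $N/2$.
There is a random separation $(A,S,B)$ such that, for all $v$ and all distinct $x,y$,
\[\Pr[v\in S]\leq\frac{3|J_v|}{N}\qquad\text{and}\qquad\Pr[x\text{ and }y\text{ are split}]\geq\frac{\spn_J(x,y)}{48N}.\]
\end{proposition}

\begin{proposition}\label{prop:gap}
Let $\alpha_1,\alpha_2>0$.
Suppose that for every $w\colon V\to\RR_{>0}$ there is a bounded random interval map $J$ with $\EE|J_v|\leq\alpha_1w(v)$ for all $v$, and $\EE\spn_J(x,y)\geq d_w(x,y)/\alpha_2$ for all distinct terminals $x,y$.
Then $\Phi\leq144\alpha_1\alpha_2\lambda$.
\end{proposition}

\begin{proof}
Fix $w$, sample $J$, and apply Proposition~\ref{prop:round} with one value of $N$ that suits all outcomes.
Since $\Phi\dem(S)\leq c(S)$ for every set $S$, taking expectations gives
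\[\frac{\Phi}{48\alpha_2N}\sum_{\{x,y\}}\dem(x,y)\,d_w(x,y)\leq\frac{3\alpha_1}{N}\sum_vc(v)w(v).\]
Now use~\eqref{eq:dual}.
\end{proof}

\section{Main Structural Result}\label{sec:structure}

In this section, $G$ may be disconnected and has weights $u\colon V\to\RR_{\geq0}$.
Choose a root in each component.

A first candidate for $F$ is the distance from the root.
It fails because a heavy vertex adjacent to all of a long, light path can make this function nearly constant along the path.
We modify the distance so that every such failure produces a ball on which the function is \emph{exactly} constant.
In Section~\ref{sec:maps}, these balls provide room for new functions.

A \emph{route} is a walk $v_0\cdots v_m$ starting at a root.
Its \emph{arrival time} at $v_i$ is $\tau_i:=u(v_0)+\dots+u(v_i)$, and its \emph{length} is $\tau_m$.
If $u(v_i)>0$, its \emph{release time} at $v_i$ is $\tau_i+2\ell u(v_i)$, rounded up to an integer multiple of $2^{\lceil\log_2u(v_i)\rceil}$.
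If $u(v_i)=0$, the release time is $\tau_i$.
The \emph{height} of a route is its largest release time, and its \emph{slack} is its height minus its length.
The slack is non-negative.

The \emph{delayed distance} $\varphi(v)$ is the minimum height of a route ending at $v$.
Removing a closed subwalk does not increase the height, so the minimum is attained by a path.

\begin{theorem}\label{thm:plateau}
Suppose that $G$ excludes $\Theta_{t,\ell}$ as an induced minor.
Let $R>0$, and let $P$ be an $x$--$y$ path whose vertices have weight at most $R$, with $\osc_P\varphi\leq R$.
\begin{enumerate}
\item If every vertex of $G$ has weight at most $R$, then $D_u(x,y)\leq CLR$.
\item If $D_u(x,y)>12C^2L^3R$, then $\varphi$ is constant on $B_u(p,R)$ for some $p\in P$.
\end{enumerate}
\end{theorem}

We first record some consequences of the definitions.
Powers of two may have negative exponents.

\begin{observation}\label{obs}\leavevmode
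\begin{enumerate}
\item[(a)] The release time at $v$ is a non-decreasing function of the arrival time $\tau$, and lies between $\tau+2\ell u(v)$ and $\tau+(L-1)u(v)$.
\item[(b)] Extending a route of height $h$ and length $\tau$ by vertices of total weight $q$ gives a route of height at most $\max\{h,\tau+Lq\}$.
Hence $\varphi(v')\leq\varphi(v)+Lu(v')$ for every edge $vv'$, and $|\varphi(p)-\varphi(v)|\leq LD_u(p,v)$ for all $p,v$.
\item[(c)] If $\sigma>0$ and a route has slack greater than $L\sigma$, then its height is an integer multiple of a power of two greater than $\sigma$.
\end{enumerate}
\end{observation}

\begin{proof}
Rounding adds at most $2u(v)$, which gives (a) and then (b).
For (c), consider a vertex $v$ at which the height is attained.
By (a), the slack is at most $(L-1)u(v)$, so $u(v)>\sigma$.
\end{proof}

The next lemma is the only place where the excluded theta is used directly.

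\begin{lemma}\label{lem:core}
Suppose that $G$ excludes $\Theta_{t,\ell}$ as an induced minor.
Let $\sigma>0$ and $h\in\RR$, let $X$ be a connected set of vertices of weight at most $\sigma$, and let $P$ be an $x$--$y$ path in $X$.
Assume that
\begin{enumerate}
\item[(i)] every route of height at most $h$ that ends in $X$ has length at least $h-\sigma$;
\item[(ii)] for every $p\in P$, some $z\in X$ satisfies $D_u(p,z)\leq\sigma$ and $\varphi(z)\leq h$.
\end{enumerate}
Then $D_u(x,y)\leq C\sigma$.
\end{lemma}

\begin{proof}
Suppose that $D_u(x,y)>7Lt\sigma$, and call a route \emph{low} if its height is at most $h$.
For $i=1,\dots,t$, let $p_i$ be the first vertex of $P$ with $D_u(x,p_i)>7Li\sigma$.
Then $D_u(x,p_i)\leq(7Li+1)\sigma$.
Choose $z_i$ for $p_i$ as in (ii).
By the triangle inequality,
\[D_u(z_i,z_j)>(7L-3)\sigma\geq6L\sigma\qquad\text{for }i\neq j.\]

Take a low route to $z_i$ that is a path.
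Let $Q_i$ be its final part, formed by the vertices with arrival time greater than $h-2L\sigma$, and let $Y_i$ be the rest.
By (i), $z_i\in Q_i$.
By Observation~\ref{obs}(a), each vertex of $Q_i$ has weight less than $L\sigma/\ell$.
The vertices of $Q_i$ after the first have total weight less than $2L\sigma$, so $Q_i$ has weight less than $3L\sigma$.
Thus $Q_1,\dots,Q_t$ are pairwise disjoint, with no edges between them.
All $t$ routes start at the same root with the same arrival time, so if the root belonged to one $Q_i$, it would belong to all.
Hence it belongs to every $Y_i$, and $Y:=Y_1\cup\dots\cup Y_t$ is non-empty and connected.

We claim that every path from $Y$ to $X$ with its interior in $Q_1\cup\dots\cup Q_t$ has at least $\ell$ edges.
Consider a shorter one.
Its first vertex is the end of a low route of length at most $h-2L\sigma$, so by (i) the path has at least one edge.

Suppose that a vertex of this path is the end of a low route of length $\tau$, and that the next vertex $v$ lies in some $Q_i$.
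We already know a low route to $v$.
If that route is longer than $\tau+u(v)$, then the extension of the first route to $v$ arrives earlier, and is low by Observation~\ref{obs}(a).
In either case, $v$ is the end of a low route of length at most $\tau+u(v)$.

After at most $\ell-2$ such steps, we reach the penultimate vertex of the path by a low route of length at most $h-L\sigma$.
The last vertex has weight at most $\sigma$.
By Observation~\ref{obs}(b), appending it gives a low route into $X$, of length at most $h-(L-1)\sigma$.
This contradicts (i) and proves the claim.

In particular, $X$ and $Y$ are disjoint and non-adjacent.
For each $i$, take a path from $Y$ to $X$ with its interior in $Q_i$ and with as few edges as possible.
Its interior is an induced path on at least $\ell-1$ vertices that avoids $X\cup Y$.
Only the first of these vertices has a neighbor in $Y$, and only the last has a neighbor in $X$.
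Delete everything except $X$, $Y$, and these $t$ interiors.
Contracting $X$ and $Y$ and shortening the paths by contraction gives $\Theta_{t,\ell}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plateau}]
For (1), let $h:=\max_P\varphi$.
Every route ending on $P$ has height at least $h-R$ and slack at most $(L-1)R$.
So Lemma~\ref{lem:core} applies with $X=V(P)$ and $\sigma=LR$.

For (2), suppose that $\varphi$ is non-constant on $B_u(p,R)$ for every $p\in P$.
Let $h_0$ and $h_1$ be the minimum and maximum of $\varphi$ on the union of these balls.
By Observation~\ref{obs}(b),
\[h_1-h_0\leq(2L+1)R\leq3LR.\]
Set $R':=4CL^2R$, so that $D_u(x,y)>3CLR'$.

Consider Lemma~\ref{lem:core} with $X=V(P)$, $h=h_1$, and $\sigma=3LR'$.
Its conclusion fails and (ii) holds, so (i) fails.
Thus some route $W$ of height $h^*\leq h_1$ ends at a vertex $p\in P$ and has length less than $h_1-3LR'$.
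As $h^*\geq h_0$, the slack of $W$ exceeds $3LR'-3LR\geq2LR'$.
Extending $W$ and using Observation~\ref{obs}(b), we obtain
\[\varphi\leq h^*\quad\text{on }B_u(p,2R').\]

Some end of $P$ lies outside $B_u(p,R')$.
Follow $P$ from $p$ towards that end, up to the first vertex outside $B_u(p,R')$, and call this subpath $P'$.
The set $X':=\bigcup_{q\in P'}B_u(q,R)$ is connected and lies in $B_u(p,R'+2R)\subseteq B_u(p,2R')$.
For each $q\in P'$, the function $\varphi$ is non-constant on $B_u(q,R)$, so this ball contains a vertex $z_q$ with $\varphi(z_q)<h^*$.
Let $h:=\max_q\varphi(z_q)<h^*$.

Consider a route of height $h'\leq h$ that ends in $X'$.
Then $h'\geq h_0$, so $0<h^*-h'\leq3LR$.
The slack of $W$ exceeds $3L^2R$.
If the same were true of this route, then by Observation~\ref{obs}(c) both $h'$ and $h^*$ would be multiples of one power of two greater than $3LR$, which is impossible.
So the route has length at least $h_0-3L^2R\geq h-4L^2R$.

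Lemma~\ref{lem:core} now applies to $X'$, $P'$, $h$, and $\sigma=4L^2R$.
It shows that the ends of $P'$ are at distance at most $R'$, contrary to the choice of $P'$.
\end{proof}

\section{Interval Maps}\label{sec:maps}

We now prove Theorem~\ref{thm:interval}.
The function $F$ is a sum of folded delayed distances, one for each scale.
Each new summand gives weight only to vertices far from where the earlier ones vary.
As a result, each edge is charged by at most one summand at a scale above its own weight.
In this section, $D:=D_w$ and $B:=B_w$ always refer to $G$.

\subsection*{The Construction}

Let $m:=\lceil\log_2(32\kappa)\rceil$ and $M:=2^m$.
Choose $e\in\{0,\dots,m-1\}$ uniformly at random, and set $a_j:=2^eM^{-j}w(V)$ for $j\geq0$.
Given $e$, choose independent uniform radii $\rho_j\in[2a_j,3a_j]$.
Let $G_j$ be the subgraph induced by the vertices of weight at most $a_j$.
It is empty for large $j$.

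We perform stages $j=0,1,\dots$, during which some vertices become permanently \emph{marked}.
Let $Z_j$ be the set of vertices marked before stage $j$.
Roots are chosen and ties are broken by a fixed order of $V$.
Stage $j$ consists of three steps.
\begin{enumerate}
\item Call $v\in V(G_j)$ \emph{active} if $D(v,Z_j)>\rho_j$.
Set $u_j(v):=w(v)$ if $v$ is active, and $u_j(v):=0$ otherwise.
\item Let $\varphi_j$ be the delayed distance of $(G_j,u_j)$.
Set $f_j(v):=\dist(\varphi_j(v),2a_j\ZZ)$ for $v\in V(G_j)$, and $f_j(v):=0$ for all other $v$.
\item For every edge $vv'$ of $G_j$ with $\varphi_j(v)\neq\varphi_j(v')$, mark an end of larger $w$-weight.
\end{enumerate}
Finally, let $F:=\sum_jf_j$.
Since $0\leq f_j\leq a_j$, we have $0\leq F\leq Mw(V)$.
By Observation~\ref{obs}(b), $\varphi_j$ takes equal values on the ends of any edge of $G_j$ with two inactive ends.

\subsection*{The Upper Bound}

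Let $vv'\in E$ with $w(v)\geq w(v')$.
The stages with $a_j<w(v)$ contribute at most $2w(v)$ to $|F(v)-F(v')|$ in total.
In every other stage, $vv'$ is an edge of $G_j$.
The first such stage with $\varphi_j(v)\neq\varphi_j(v')$, if there is one, contributes at most $Lw(v)$ and marks $v$ or $v'$.
In each later stage $j$ with $a_j\geq w(v)$, both ends are within distance $2a_j\leq\rho_j$ of $Z_j$.
They are therefore inactive, and the stage contributes nothing.
Hence $|F(v)-F(v')|\leq(L+2)w(v)\leq2Lw(v)$, which proves~(1).

\subsection*{The Lower Bound}

We need two simple facts.
The first says that inactive vertices create no shortcuts near a vertex that is far from $Z_j$.

\begin{lemma}\label{lem:active}
If $p,q\in V(G_j)$, $D(p,Z_j)>\rho_j+s$, and $D(p,q)>s$, then the distance between $p$ and $q$ in $(G_j,u_j)$ is greater than $s$.
\end{lemma}

\begin{proof}
Suppose that a $p$--$q$ path in $G_j$ has $u_j$-weight at most $s$.
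Its $w$-weight exceeds $s$, so it has a first inactive vertex $v$.
The vertices before $v$ have total $w$-weight at most $s$.
Thus $D(p,Z_j)\leq s+D(v,Z_j)\leq s+\rho_j$, a contradiction.
\end{proof}

The second says that folding cannot hide a small oscillation.

\begin{lemma}\label{lem:unfold}
Let $P$ be a path in $G_j$ whose vertices have $w$-weight at most $\varepsilon/L$.
If $\osc_Pf_j+\varepsilon<a_j$, then $\osc_P\varphi_j\leq2(\osc_Pf_j+\varepsilon)$.
\end{lemma}

\begin{proof}
Let $I$ be the smallest interval containing $\varphi_j(P)$.
Consecutive values of $\varphi_j$ along $P$ differ by at most $\varepsilon$, so every point of $I$ is within $\varepsilon/2$ of one of them.
Hence $\dist(\cdot,2a_j\ZZ)$ oscillates by at most $\osc_Pf_j+\varepsilon$ on $I$.
On the other hand, it oscillates by at least $\min\{|I|/2,a_j\}$ on any interval $I$.
\end{proof}

Fix distinct $x,y\in V$.
Since $D(x,y)\leq w(V)$, there is a value of $e$ for which some $k\geq1$ satisfies
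\[D(x,y)/2\leq\kappa a_k<D(x,y).\]
Condition on this value, which has probability $1/m$, and set
\[a:=a_k,\qquad s:=CLa,\qquad R:=4s,\qquad r:=12C^2L^3R=\kappa a.\]
For $j<k$ we have $a_j\geq32r$, so $B(x,4r)\subseteq V(G_j)$.
Let $\mathcal E$ be the event that
\[|D(x,Z_j)-\rho_j|>4r\qquad\text{for all }j<k.\]
Because $Z_j$ is independent of $\rho_j$, this event fails with probability at most $\sum_{j<k}8r/a_j\leq16r/a_{k-1}\leq1/2$.

We show that $\mathcal E$ implies $\spn_J(x,y)>a/10$.
This suffices, because it gives
\[\EE\spn_J(x,y)\geq\frac{a}{20m}\geq\frac{D(x,y)}{40\kappa m}.\]
Suppose, then, that $\mathcal E$ holds and that the intervals along some $x$--$y$ path have a union of length at most $a/10$.
Let $P$ be the initial part of this path, up to the first vertex outside $B(x,r)$.
Then
\begin{equation}\label{eq:path}
\osc_PF\leq\frac a{10},\qquad w(v)\leq\frac a{40L}\ \text{ for }v\in P,\qquad V(P)\subseteq B(x,r+a).
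\end{equation}

\begin{claim}
There is $p\in P$ such that no vertex of $B(p,R/2)$ is marked before stage $k$.
\end{claim}

\begin{proof}
For every $p\in P$, we have $B(p,R/2)\subseteq B(x,2r)$.
So we may assume that some stage before $k$ marks a vertex of $B(x,2r)$.
Let $i$ be the first such stage.
Since we always mark a heavier end, any edge that causes a mark in $B(x,2r)$ has both ends in $B(x,4r)$.

For $i<j<k$, every vertex of $B(x,4r)$ is within distance $6r<\rho_j$ of $Z_j$, and so is inactive.
Hence $i$ is the only stage before $k$ that marks a vertex of $B(x,2r)$.
This ball is connected, so every $f_j$ with $j<k$ and $j\neq i$ is constant on it.
As $0\leq\sum_{j\geq k}f_j\leq2a$, it follows from~\eqref{eq:path} that $\osc_Pf_i\leq2.1a$.
Lemma~\ref{lem:unfold}, with $\varepsilon=a/40$, gives $\osc_P\varphi_i\leq5a\leq R$.

Some vertex of $B(x,4r)$ is active at stage $i$, so $D(x,Z_i)>\rho_i-4r$.
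By $\mathcal E$, we then have $D(x,Z_i)>\rho_i+4r$.
By Lemma~\ref{lem:active}, the ends of $P$ are at distance greater than $r=12C^2L^3R$ in $(G_i,u_i)$.
Theorem~\ref{thm:plateau}(2) gives $p\in P$ such that $\varphi_i$ is constant on the ball of radius $R$ around $p$ in $(G_i,u_i)$.
That ball contains $B(p,R)$, because $R\leq a_i$ and $u_i\leq w$.
An edge causing a mark in $B(p,R/2)$ would have both ends in $B(p,R)$.
So stage $i$ marks no vertex of $B(p,R/2)$ either.
\end{proof}

Take $p$ as in the claim, and recall that $R/2=2s$.
Then $D(p,Z_k)>2s\geq\rho_k+s$, and every $f_j$ with $j<k$ is constant on $B(p,2s)$.
The ends of $P$ are at distance greater than $r\geq2s$, so one of them lies outside $B(p,s)$.
Follow $P$ from $p$ towards it, up to the first vertex $q$ outside $B(p,s)$.
The resulting path $P'$ lies in $B(p,2s)$.
Since $\sum_{j>k}f_j\leq2a/M\leq a/10$, we get $\osc_{P'}f_k\leq a/5$ from~\eqref{eq:path}.
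Lemma~\ref{lem:unfold} then gives $\osc_{P'}\varphi_k\leq a$.

All weights in $(G_k,u_k)$ are at most $a$.
By Theorem~\ref{thm:plateau}(1), the distance between $p$ and $q$ in $(G_k,u_k)$ is at most $CLa=s$.
By Lemma~\ref{lem:active}, it is greater than $s$.
This contradiction completes the proof of Theorem~\ref{thm:interval}.\qed

\section{Proofs of Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:interval}, Proposition~\ref{prop:gap} applies with $\alpha_1=4L$ and $\alpha_2=\Oh(\kappa\log\kappa)$.
Since $\kappa=\Oh(\ell^7t^3)$, the gap is $\Oh(\ell^8t^3\log(\ell t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
Sample $J$ by Theorem~\ref{thm:interval}, and then $(A,S,B)$ by Proposition~\ref{prop:round}, with $N$ fixed.
Form $U$ by adding to $A$ each vertex of $S$ independently with probability $1/2$.
Map each vertex $v$ to the indicator of the event $v\in U$, viewed as an element of $L_1$ of the probability space.

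Let $x\neq y$.
If they are split, then $U$ contains exactly one of them with conditional probability at least $1/2$.
So their images are at distance at least $d_w(x,y)/\Oh(N\kappa\log\kappa)$.
Conversely, if $U$ contains exactly one of them, then $S$ meets a fixed minimum-weight $x$--$y$ path.
This has probability at most $12L\,d_w(x,y)/N$.
\end{proof}

\section{String Graphs with Terminals on Few Faces}\label{sec:faces}

In this section, we prove Theorem~\ref{thm:faces}.
We apply Theorem~\ref{thm:interval} to an auxiliary graph built on the terminals, and then pull the result back by a random retraction.
Let $T$ be the set of terminals, fix $w\colon V\to\RR_{>0}$, and write $d:=d_w$.

For each unordered pair $x,y\in T$, fix a minimum-weight $x$--$y$ path $Q_{xy}$.
We allow $x=y$, and identify the one-vertex path $Q_{xx}$ with $x$.
Let $G_T$ be the graph whose vertices are these paths, two being adjacent if they intersect or are joined by an edge of $G$.
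Give $Q_{xy}$ the weight $D_w(x,y)$.
The graph $G_T$ is connected, and distances between terminals in $G_T$ are at least as large as in $G$.

\begin{lemma}\label{lem:planar}
The graph $G_T$ excludes $\Theta_{2\gamma+1,4}$ as an induced minor.
\end{lemma}

\begin{proof}
Suppose that there is a model, and replace each branch set by the union of all curves on its paths.
We obtain connected polygonal sets $X$, $Y$, and $A_i,M_i,B_i$ for $1\leq i\leq2\gamma+1$.
Two of these sets intersect exactly when they are consecutive in some sequence $X,A_i,M_i,B_i,Y$.
Each $M_i$ contains a terminal curve, so three of them, say $M_1,M_2,M_3$, touch the same face.

Join a point $z$ of that face to these three sets by polygonal arcs whose interiors lie in the face.
For $i=1,2,3$, also take a minimal arc in $A_i$ from $X$ to $M_i$, and a minimal arc in $B_i$ from $Y$ to $M_i$.
The resulting plane graph has a $K_{3,3}$ minor with sides $\{X,Y,z\}$ and $\{M_1,M_2,M_3\}$, which is impossible.
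\end{proof}

The same argument, applied to the outer face, shows that outerstring graphs exclude $\Theta_{3,4}$.
We also need the following result.

\begin{proposition}[{\cite[Theorem~1.4]{DRSW}}]\label{prop:pad}
There are absolute constants $\beta>0$ and $\delta\in(0,1]$ with the following property.
For every vertex-weighted connected string graph and every $\Delta>0$, there is a random partition of the vertices into parts of $d_w$-diameter at most $\Delta$ such that each closed $d_w$-ball of radius $s\leq\delta\Delta$ lies in one part with probability at least $\exp(-\beta s/\Delta)$.
\end{proposition}

\begin{lemma}\label{lem:retract}
There is a random map $\pi\colon V\to T$ that fixes $T$ pointwise and satisfies $\EE\diam_d\pi(U)=\Oh(s)$ for every closed $d$-ball $U$ of radius $s$.
\end{lemma}

\begin{proof}
For $i\in\ZZ$, let $\mathcal P_i$ be a partition from Proposition~\ref{prop:pad} with $\Delta=2^i$.
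Independently, choose $\xi\in[0,1)$ uniformly.
For $v\notin T$, set $i(v):=\lfloor\log_2d(v,T)+\xi\rfloor$.
Let $\pi(v)$ be the terminal closest to the part of $\mathcal P_{i(v)}$ containing $v$, with ties broken by a fixed order.
Since $d(v,T)/2<2^{i(v)}<2d(v,T)$, we have $d(v,\pi(v))\leq3d(v,T)$.

Let $U$ have center $v$, and set $b:=d(v,T)$.
In every outcome, $\diam\pi(U)\leq2s+6(b+s)$.
This settles the case $s\geq\delta b/2$.
Otherwise, $U$ contains no terminal and $\diam\pi(U)\leq10b$.
The function $i(\cdot)$ is non-constant on $U$ with probability at most $\log_2\frac{b+s}{b-s}=\Oh(s/b)$.
The partition $\mathcal P_{i(v)}$ divides $U$ with probability at most $2\beta s/b$.
If neither event occurs, then $\pi$ is constant on $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
Apply Theorem~\ref{thm:interval} to $G_T$ with $t=2\gamma+1$ and $\ell=4$, obtaining $F$ and $J$.
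Sample $\pi$ by Lemma~\ref{lem:retract}.
For $v\in V$, let $U_v$ be the closed $d$-ball of radius $2w(v)$ around $v$.
Let $J'_v$ be the interval with center $F(\pi(v))$ and radius
\[4L\bigl(w(v)+\diam\pi(U_v)\bigr).\]
Then $\EE|J'_v|=\Oh(w(v))$, and $J_x\subseteq J'_x$ for $x\in T$.

Consider an edge $vv'$ with $w(v)\geq w(v')$, so that $v'\in U_v$.
If $\pi(v)=\pi(v')$, then $J'_v$ and $J'_{v'}$ have the same center.
Otherwise, the path $Q:=Q_{\pi(v)\pi(v')}$ is adjacent in $G_T$ to both $\pi(v)$ and $\pi(v')$.
It is at least as heavy as either of them, and has weight at most $\diam\pi(U_v)$.
Theorem~\ref{thm:interval}(1) therefore gives
\[F(\pi(v'))\in J_Q\subseteq J'_v.\]
In particular, $J'$ is an interval map of $G$.

Now let $P$ be a path in $G$ between distinct terminals $x$ and $y$.
List $x$, then the paths $Q$ associated with the edges of $P$ on which $\pi$ changes, in order, and then $y$.
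Consecutive members of the list share a terminal, so the list contains an $x$--$y$ path of $G_T$.
All their $J$-intervals lie in $\bigcup_{v\in P}J'_v$.
Hence $\spn_{J'}(x,y)\geq\spn_J(x,y)$.
Proposition~\ref{prop:gap} now applies with $\alpha_1=\Oh(1)$ and $\alpha_2=\Oh(\gamma^3\log(2\gamma))$.
\end{proof}

\section{Rounding Interval Maps}\label{sec:rounding}

It remains to prove Proposition~\ref{prop:round}.
We choose a threshold one binary digit at a time.
Whenever the undecided vertices fall into several components, these components choose their remaining digits independently.
We ignore events of probability zero.

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Translate the intervals into $[0,N/2]$.
Choose $\xi\in[0,N/2]$ uniformly, and set $I_0:=[-\xi,N-\xi]$.
A \emph{call} is a pair $(K,I)$, where $K$ is a connected vertex set and $I$ is an interval, such that $J_v$ meets $I$ and $|J_v|\leq|I|$ for all $v\in K$.
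Start with the call $(V,I_0)$.
In a call $(K,I)$, choose one of the two halves $I'$ of $I$ by a new fair coin, and treat each $v\in K$ as follows.
\begin{itemize}
\item If $J_v$ lies to the left of $I'$, put $v$ in $A$.
\item If $J_v$ lies to the right of $I'$, put $v$ in $B$.
\item If $J_v$ meets $I'$ and $|J_v|>|I'|$, put $v$ in $S$.
\end{itemize}
Then make a call $(K',I')$ for each component $K'$ of the remaining vertices of $K$.
The process ends because all intervals have positive length.

Two adjacent vertices $v,v'$ stay in the same call until one of them, say $v$, is placed.
If $v$ goes to $A$, then $J_{v'}$ has a point to the left of $I'$, and so to the left of every subinterval of $I'$.
Thus $v'$ never goes to $B$.
The case $v\in B$ is symmetric, so $(A,S,B)$ is a separation.

For each vertex $v$, follow the halves chosen in the calls containing $v$.
After $v$ is placed, continue halving with coins private to $v$.
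These intervals shrink to a point $\theta_v$ that is uniform in $I_0$, given $\xi$.
If $v\in A$, then $\theta_v$ lies to the right of $J_v$, and if $v\in B$, then it lies to the left.
If $v\in S$, then $\theta_v$ is within distance $|J_v|$ of $J_v$.
Therefore $\Pr[v\in S]\leq3|J_v|/N$.

Fix distinct $x,y$ and points $a\in J_x$ and $b\in J_y$.
Let $q$ be the probability that $x$ and $y$ are split.
They are split whenever exactly one of $\theta_x>a$ and $\theta_y>b$ holds.
The probabilities of these two events differ by $|a-b|/N$, so
\begin{equation}\label{eq:first}
q\geq\frac{|a-b|}N.
\end{equation}

Let $s$ be the largest number of the form $N/2^n$ with $3s<\spn_J(x,y)$.
Then $\spn_J(x,y)/6\leq s<N/6$.
In a call $(K,I)$, the intervals of $K$ all lie in an interval of length $3|I|$.
So every call containing both $x$ and $y$ has $|I|>s$.

Condition on $\xi$, and let $I_0\supset I_1\supset\cdots$ be the successive halves containing $a$.
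The event $\theta_x\in I_n$ determines whether $x$ belongs to a call with interval $I_n$, and if so, the vertex set of that call.
Let $n\geq1$ be the least index for which, on this event, there is no such call containing both $x$ and $y$.
Then $|I_{n-1}|>s$, so the ends of $I_n$ belong to $s\ZZ-\xi$.

The event $\theta_x\in I_n$ has probability $|I_n|/N$.
Given this event, $x$ and $y$ have shared their first $n$ coins and share no further ones.
So $\theta_x$ and $\theta_y$ are independent and uniform in $I_n$.
If $a$ divides $I_n$ in the ratio $p:(1-p)$, they fall on opposite sides of $a$ with conditional probability
\[2p(1-p)\geq\min\{p,1-p\}\geq\frac{\dist(a,s\ZZ-\xi)}{|I_n|}.\]
Since $N/2$ is an integer multiple of $s$, the mean of $\dist(a,s\ZZ-\xi)$ is $s/4$.
Thus, unconditionally, $\theta_x$ and $\theta_y$ lie on opposite sides of $a$ with probability at least $s/(4N)$.
The point $\theta_y$ lies between $a$ and $b$ with probability $|a-b|/N$, so
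\begin{equation}\label{eq:second}
q\geq\frac s{4N}-\frac{|a-b|}N.
\end{equation}
Adding~\eqref{eq:first} and~\eqref{eq:second} gives $q\geq s/(8N)\geq\spn_J(x,y)/(48N)$.
\end{proof}

\section{Conclusion: What Remains Open}

We have proved Conjecture~\ref{conj} for every $H$ that is an induced minor of a theta, and we have bounded the gap in all string graphs whose terminals touch few faces.
We have not proved the conjecture in general, nor for string graphs with unrestricted terminals.

Proposition~\ref{prop:gap} holds for all graphs, so it would suffice to construct suitable interval maps.
Our construction does not extend as it stands, because Theorem~\ref{thm:plateau} fails in a large grid rooted at a corner: the delayed distance is nearly constant along a staircase following an antidiagonal.
However, Proposition~\ref{prop:gap} needs the intervals to be short only in expectation, whereas Theorem~\ref{thm:interval} makes them short in every outcome.
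This leaves room for random perturbations of the kind used for planar graphs in~\cite{OAIplanar}.

\end{document}
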